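\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Editing in Distributed Compression:\\ The Exact Rate Region for Any Number of Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vatedka, Chandar and Tchamkerten raised the problem of replacing source symbols in the compressed domain when correlated sources are compressed separately. We determine the rate region of this problem for any number of finite-alphabet memoryless sources and any distortion measure. Each terminal keeps only its compressed description, and when a symbol changes it is told the position and the new value. If the number of edits is unlimited, the achievable rates and distortions are exactly those of symbol-by-symbol quantization followed by separate entropy coding, with time sharing. The gains of binning, of vector quantization and of algebraic codes all disappear. The converse holds at every blocklength and places no limit on the number of probes. The region is attained with a constant number of probes per read, and also with $O(\log\log n)$ probes per read and per edit. For one encoder with side information at the decoder, a linear number of edits already forces the same conclusion.
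\end{abstract}

\section{Introduction}

A compressed file is most useful when it can be read and edited without being unpacked. In the lossless compression of one memoryless source, neither operation costs rate. At any rate above entropy, a symbol can be read with a constant number of probes and vanishing error~\cite{mcw15,tbw18}. Symbols can be both read and replaced with $O(\log\log n)$ probes~\cite{vct20}.

Vatedka, Chandar and Tchamkerten~\cite{vct22} began the corresponding study for correlated sources that are compressed separately. They proved that when a ``confusable'' source is compressed below its entropy, a decoder making $d$ nonadaptive probes errs with probability at least $2^{-O(d)}$. This obstruction to the Slepian-Wolf gain disappears once $d$ grows with $n$, however slowly. Their paper ends by raising the problem of editing. We solve that problem for substitutions, and find a much stronger obstruction.

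The difficulty is that a terminal compressed below its entropy cannot read its own source. When told that its $i$th symbol is now $a$, it does not know what is being replaced, so it cannot remove the old symbol from a parity check. The old symbol remains as interference, and the side information that could have resolved it has been overwritten too. Many remedies suggest themselves. Terminals could archive old side information, regroup their symbols into new blocks, or let the interference at different terminals cancel.

Our main result says that no remedy works. Under unlimited editing, the best scheme applies a function to each symbol separately and compresses the outputs of each terminal to their own entropy. This gives a single-letter polyhedral region for every source and every distortion measure, with the following consequences.
\begin{itemize}
\item For lossless recovery of $k$ sources, the region is generated by the tuples $(H(g_1(X_1)),\dots,H(g_k(X_k)))$ such that $(g_1,\dots,g_k)$ is one-to-one on the support of the source. The region is unchanged if reading must use a constant number of probes.
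\item A confusable source compressed below its entropy has a symbol error probability bounded away from zero, even when the decoder reads everything.
\item The same formula covers distributed lossy compression and distributed function computation. Without edits, both problems are open in general~\cite{egk}.
\end{itemize}

The converse has one main idea. We first drive the scheme to a regime in which it can neither discard old information nor accumulate more. We write one symbol, and then imagine that editing continues until the scheme has settled again. The resulting memory contents are nearly independent of that symbol. Yet each terminal can run its own computation backward from them, given only its component of the symbol. They can therefore serve as common randomness for a one-symbol code, whose rates are bounded by the memory that the symbol occupied.

This argument gives no useful bound on the number of edits. For a single encoder, with or without side information at the decoder, a second argument shows that $O(n)$ edits suffice.

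\subsection{Literature on compression with local access}

Locally decodable source coding was introduced in~\cite{mhmp}. Constant-probe schemes appear in~\cite{mcw15,tbw18} and build on the sparse set representations of~\cite{bmrv}. The distributed setting is studied in~\cite{vct22}, and its extension to approximate computing in~\cite{yghj}. These works concern reading only.

Our edit model is that of~\cite{vt20,vct20}. The new symbol is a fresh sample of the source, and the updater learns about the old data only from the compressed file. Those papers treat one source without loss, where an updater with enough probes can simply decode, edit and re-encode. The same is true of dynamic compressed arrays in the word-RAM model, such as~\cite{bhklz}. Update-efficient codes~\cite{mm08,mcw14} bound the number of codeword bits that change with a source symbol, and do not ask how the updater finds those bits. We know of no earlier rate region for editable distributed or lossy compression.

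Expressions like ours arise when scalar structure is imposed by a delay constraint. Neuhoff and Gilbert~\cite{ng82} showed that optimal causal codes time-share entropy-coded scalar quantizers. The one-shot zero-error problem with side information leads to the chromatic entropy of Alon and Orlitsky~\cite{ao96}, following Witsenhausen~\cite{wit76}. Here the encoders and the decoder may process the whole file at once, and the scalar structure is a conclusion.

The closest result in spirit is that turnstile streaming algorithms can be replaced by linear sketches, due to Li, Nguyen and Woodruff~\cite{lnw14} after Ganguly~\cite{gan08}. From that work we borrow the idea of using a very long input to drive a finite-memory algorithm into its recurrent regime. Our edits overwrite a symbol instead of adding to it, and the conclusion and the entropy argument are different.

\subsection{Paper organization}
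Section~\ref{sec:pre} defines the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:conv} proves the converse, Section~\ref{sec:ach} gives the coding scheme, and Section~\ref{sec:lin} treats a linear number of edits. Section~\ref{sec:end} concludes.

\section{Preliminaries and Problem Statement}\label{sec:pre}

\subsection{Distributed compression without edits}
Let $Z=(X_1,\dots,X_k)\sim p$ take values in a finite set $\cZ=\cX_1\times\dots\times\cX_k$, where $k\ge1$ and every letter of every $\cX_j$ has positive probability. A \emph{file} consists of $n$ independent \emph{columns} $Z_1,\dots,Z_n$ with law $p$. Terminal $j$ observes the $j$th component of each column and stores at most $nR_j$ bits. From the $k$ descriptions, a decoder forms estimates $\hat Z_1,\dots,\hat Z_n$ in a finite set $\hat\cZ$. Their quality is measured by a function $\rho:\cZ\times\hat\cZ\to[0,1]$.

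The choice $\rho(z,\hat z)=1\{\hat z\ne z\}$ gives the Slepian-Wolf problem~\cite{sw73}. The choice $\rho(z,\hat z)=1\{\hat z\neq f(z)\}$ gives the computation of a function $f$. Logarithms are binary, $h$ is the binary entropy function, $[n]=\{1,\dots,n\}$, and $\one$ is the all-one vector.

\subsection{Distributed compression with edits}
\subsubsection{Schemes}
A \emph{schedule} is a finite sequence of positions $i_1,\dots,i_T\in[n]$, chosen independently of all data and randomness. At step $\tau$, column $i_\tau$ is replaced by a fresh independent sample from $p$. At any fixed time the file therefore consists of independent columns with law $p$.

\begin{definition}[Editable scheme]
A scheme of length $n$ and rates $(R_1,\dots,R_k)$ gives terminal $j$ a state $C_j$ in a set of size at most $2^{nR_j}$. The terminals and the decoder share an arbitrary random seed $W$, independent of the data.
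\begin{itemize}
\item The initial value of $C_j$ is a function of $W$ and of terminal $j$'s part of the initial file.
\item At step $\tau$, the new value of $C_j$ is a function of its old value, the $j$th component of the new column, the positions $i_1,\dots,i_\tau$, and $W$.
\item The decoder's estimates are functions of the current states, the schedule so far, and $W$.
\end{itemize}
The scheme has \emph{distortion} $D$ if $\frac1n\sum_i\E\rho(Z_i,\hat Z_i)\le D$ after every schedule, where $Z_1,\dots,Z_n$ is the current file.
\end{definition}

The seed and the free knowledge of the past schedule only strengthen the converse. The scheme of Section~\ref{sec:ach} uses neither. It does matter that a terminal is not told the symbol being replaced, since otherwise it could update a linear Slepian-Wolf code.

\subsubsection{Locality}
View each state as a bit string. A read at position $i$ computes $\hat Z_i$ by probing bits of the $k$ states. An edit probes and rewrites bits of the terminal's own state. The cost of an operation is its worst-case number of probes. Following~\cite{vct22}, lossless compression has \emph{strong locality} if reads cost $O(1)$ nonadaptive probes and their error probability vanishes as $n\to\infty$.

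\subsection{Statement of the problem}
Call $(R_1,\dots,R_k,D)$ \emph{achievable with edits} if, for every $\eps>0$, some editable scheme has rates at most $R_j+\eps$ and distortion $D+\eps$. Which tuples are achievable, and how much of the region survives when reads and edits must be local?

\section{Main results}\label{sec:main}

\begin{definition}[Scalar region]
A \emph{scalar code} consists of functions $g_j$ on $\cX_j$ and a function $\phi$ with values in $\hat\cZ$. Its operating point is
\[
\Big(H(g_1(X_1)),\dots,H(g_k(X_k)),\ \E\rho\big(Z,\phi(g_1(X_1),\dots,g_k(X_k))\big)\Big).
\]
The \emph{scalar region} $\cS$ consists of the vectors that are coordinatewise at least some convex combination of operating points.
\end{definition}

There are finitely many operating points, so $\cS$ is a closed convex polyhedron.

\begin{theorem}\label{thm:conv}
For every $n\geq1$, every editable scheme with rates $(R_1,\dots,R_k)$ and distortion $D$ satisfies $(R_1,\dots,R_k,D)\in\cS$.
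\end{theorem}

The bound is met by schemes with local operations.

\begin{theorem}\label{thm:ach}
Let $(R_1,\dots,R_k,D)\in\cS$ and $\eps>0$. There are editable schemes with rates at most $R_j+\eps$ and distortion $D+\eta$, with either of the following guarantees.
\begin{enumerate}
\item[(a)] For all large $n$, we have $\eta=2^{-\Omega(n)}$ and a read costs $O(1)$ nonadaptive probes.
\item[(b)] For any prescribed $\eta\le1/4$ and all $n$ above a constant multiple of $\log^2(1/\eta)$, reads and edits both cost $O(\log\log(1/\eta))$ probes.
\end{enumerate}
If $D=0$, then $\E\rho(Z_i,\hat Z_i)\le\eta$ at every position. The constants depend only on $p$, $\rho$, the target tuple and $\eps$.
\end{theorem}

\begin{corollary}[Rate region]\label{cor:region}
The set of tuples achievable with edits is $\cS$. In particular, rates $(R_1,\dots,R_k)$ allow lossless compression with edits if and only if they dominate a convex combination of tuples
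\[
\big(H(g_1(X_1)),\dots,H(g_k(X_k))\big)
\]
for which $(x_1,\dots,x_k)\mapsto(g_1(x_1),\dots,g_k(x_k))$ is one-to-one on the support of $p$. The same region is achievable with strong locality.
\end{corollary}

The first claim follows from the two theorems because $\cS$ is closed. The others follow because a convex combination with zero distortion uses only scalar codes with zero distortion.

Following~\cite{vct22}, call $p$ \emph{$\cX_1$-confusable} if any two letters of $\cX_1$ can each occur together with one and the same $(x_2,\dots,x_k)$. Let $p_{\min}$ be the smallest positive value of $p$.

\begin{corollary}[Confusable sources]\label{cor:conf}
If $p$ is $\cX_1$-confusable and $H(X_1)>0$, then every editable scheme with average symbol error probability $D$ satisfies
\[
D\ \ge\ p_{\min}\Big(1-\frac{R_1}{H(X_1)}\Big).
\]
\end{corollary}

Indeed, in a scalar code either $g_1$ is one-to-one, or the error probability is at least $p_{\min}$. Every operating point thus satisfies this linear inequality, and hence so does every point of $\cS$. Unlike the bound $2^{-O(d)}$ of~\cite{vct22}, this one does not decay with the number of probes.

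Three examples show what editing costs.
\begin{itemize}
\item \emph{Binning.} Let $X_1$ be uniform on $\mathbb Z_5$, and let $X_2$ equal $X_1$ or $X_1+1$ with equal probability. Suppose $X_2$ is stored verbatim. The Slepian-Wolf rate of $X_1$ is $1$, and the zero-error rate is $\frac12\log5\approx1.16$~\cite{wit76,lov79}. With edits, $g_1$ must properly color the pentagon, and the rate is $\log5-\frac45\approx1.52$. Editing can thus cost more than zero error.
\item \emph{Algebraic codes.} To compute $X_1\oplus X_2$ for a doubly symmetric binary source with crossover probability $0<\beta<1/2$, each terminal needs rate $h(\beta)$~\cite{km79}. With edits, each needs rate $1$.
\item \emph{Vector quantization.} For one fair bit under Hamming distortion $D\le1/2$, the rate-distortion function $1-h(D)$ becomes $1-2D$.
\end{itemize}

Our last result concerns the number of edits needed. If there are only $o(n)$ edits, each terminal can keep an ordinary code for the initial file together with an $o(n)$-bit table of the edits, and nothing is lost. For one encoder, a large constant times $n$ edits already gives the full loss.

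Consider the setting of the converse in~\cite{vct22}. Here $Z=(X,Y)$, only $X^n$ is compressed, and the decoder sees the current $Y^n$. Let $\cS_Y$ be the set of pairs $(R,D)$ such that $(R,R_2,D)\in\cS$ for some $R_2$. Equivalently, $\cS_Y$ is generated by the scalar codes in which $g_2$ is the identity. Taking $Y$ constant gives lossy compression of a single source.

\begin{theorem}\label{thm:lin}
For every $\eps>0$ there is a constant $\Lambda$, depending only on $\eps$ and the alphabet sizes, with the following property. Let $n\ge\Lambda$. Suppose a rate-$R$ scheme with side information satisfies $\E\rho(Z_i,\hat Z_i)\le D$ for every $i$, after every schedule of length at most $\Lambda n$. Then $(R+\eps,D+\eps)\in\cS_Y$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

\subsection{Preliminaries}

The first lemma rounds an approximate one-symbol code with common randomness $V$ to a point of $\cS$.

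\begin{lemma}\label{lem:round}
There is a constant $c$, depending only on $k$ and the alphabet sizes, with the following property. Let $Z=(X_1,\dots,X_k)\sim p$. Let $U_1,\dots,U_k$ be finite-valued random variables, let $V$ be any random variable, and let $\hat Z$ be a function of $(U_1,\dots,U_k,V)$. If
\[
I(Z;V)\le\eps\qquad\text{and}\qquad H(U_j|X_j,V)\le\eps\quad\text{for all }j,
\]
then $\big(H(U_1|V),\dots,H(U_k|V),\E\rho(Z,\hat Z)\big)+c\,\eps^{1/4}\one\in\cS$.
\end{lemma}

For the rest of this section, fix a scheme and a number $\eps>0$.

An \emph{experiment} is a schedule in which every step is labeled \emph{public} or \emph{hidden}. The labels serve only the analysis and do not affect the scheme. For an experiment $\alpha$, let $C^\alpha=(C_1^\alpha,\dots,C_k^\alpha)$ be the states at its end. Let $Q_\alpha$ consist of the seed and of the columns written at public steps. Define
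\[
H_0(\alpha)=H(C^\alpha|Q_\alpha),\qquad H_j(\alpha)=H(C_j^\alpha|Q_\alpha)\quad(1\le j\le k).
\]
Thus $0\le H_j(\alpha)\le nR_j$ for $j\ge1$, and $0\le H_0(\alpha)\le n\sum_jR_j$. Two operations cannot increase any of these $k+1$ quantities.
\begin{enumerate}
\item[(M1)] Making a hidden step public. This adds conditioning.
\item[(M2)] Appending public steps. Each new state is a function of the corresponding old state, the seed and the new public columns.
\end{enumerate}

For $0\le m\le n$, an \emph{$m$-extension} of $\alpha$ is obtained by appending any number of labeled steps, possibly none, at positions greater than $m$.

\begin{definition}
An experiment $\alpha$ is \emph{$m$-stable} if every $m$-extension $\alpha'$ of $\alpha$ satisfies
\[
H_j(\alpha')\ge H_j(\alpha)-\eps\qquad\text{for }j=0,1,\dots,k.
\]
It is \emph{$m$-saturated} if it is $m$-stable and every $m$-stable $m$-extension $\alpha'$ of $\alpha$ satisfies $H_0(\alpha')\le H_0(\alpha)+\eps$.
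\end{definition}

Stability says that no stored information can be discarded while the first $m$ columns stay in place. Saturation says that no further information can become permanently stored.

\begin{lemma}\label{lem:sat}
Every experiment has an $m$-stable $m$-extension whose added steps are all public. Every experiment has an $m$-saturated $m$-extension.
\end{lemma}

The next lemma is the key step. After saturation, one more column costs as much memory as a scalar code.

\begin{lemma}\label{lem:step}
Let $1\le m\le n$, and let $\alpha$ be $(m-1)$-saturated. Obtain $\alpha^+$ from $\alpha$ by appending one hidden step at position $m$, followed by any labeled steps at positions greater than $m$. Let $Z$ be the column written at that hidden step, and let $\hat Z$ be any function of $(C^{\alpha^+},W)$. Then
\[
\big(H_1(\alpha^+)-H_1(\alpha),\ \dots,\ H_k(\alpha^+)-H_k(\alpha),\ \E\rho(Z,\hat Z)\big)+\eps'\one\in\cS,
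\]
where $\eps'=\eps+c(2\eps)^{1/4}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:conv}}

We build experiments $\alpha_0,\dots,\alpha_n$ using Lemma~\ref{lem:sat}. Let $\alpha_0$ be any $0$-saturated experiment. Given $\alpha_{m-1}$, append a hidden step at position $m$, and let $\alpha_m$ be an $m$-saturated $m$-extension of the result. These choices depend on the scheme, but not on the realization of the data or of the seed. Hence $\alpha_n$ is a legitimate schedule.

Run $\alpha_n$, and let $D_m$ be the decoder's distortion at position $m$ at the end. Then $\frac1n\sum_mD_m\le D$. The final column $Z_m$ is the one written at the step that follows $\alpha_{m-1}$.

The decoder's estimate of $Z_m$ is a function of $C^{\alpha_m}$, $W$, and the columns written after $\alpha_m$. These later columns are independent of $(Z_m,C^{\alpha_m},W)$. Fixing them at their best value gives an estimate that is a function of $(C^{\alpha_m},W)$ and has distortion at most $D_m$. Lemma~\ref{lem:step} therefore yields
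\[
\big(H_1(\alpha_m)-H_1(\alpha_{m-1}),\ \dots,\ H_k(\alpha_m)-H_k(\alpha_{m-1}),\ D_m\big)+\eps'\one\in\cS .
\]
Average over $m\in[n]$. The entropies telescope, and $H_j(\alpha_n)-H_j(\alpha_0)\le nR_j$. Since $\cS$ is convex and closed under increasing coordinates,
\[
(R_1,\dots,R_k,D)+\eps'\one\in\cS.
\]
Letting $\eps\to0$ completes the proof, as $\cS$ is closed.\hfill\qedsymbol

\subsection{Proofs of Lemmas~\ref{lem:round}--\ref{lem:step}}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We may assume $\eps\le1/2$, since $(0,\dots,0,1)\in\cS$ and $c$ can be taken large. Write $\hat Z=\phi_V(U_1,\dots,U_k)$.

Let $G_j=g_{j,V}(X_j)$ be the most likely value of $U_j$ given $(X_j,V)$. A distribution with entropy $H$ has an atom of mass at least $2^{-H}\ge1-H$. Hence $\Pr[G_j\ne U_j]\le\eps$. Given $V$, the variable $G_j$ takes at most $|\cX_j|$ values. Fano's inequality and the bound $h(t)\le2\sqrt t$ give
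\[
H(G_j|V)\le H(U_j|V)+H(G_j|U_j,V)\le H(U_j|V)+O(\sqrt\eps).
\]
Also, $\phi_V(G_1,\dots,G_k)$ has distortion at most $\E\rho(Z,\hat Z)+k\eps$.

For each $v$, the functions $g_{1,v},\dots,g_{k,v},\phi_v$ form a scalar code. The quantities just bounded are the averages over $V$ of its entropies and distortion, computed under the conditional law $p_v$ of $Z$ given $V=v$.

Let $t_v$ be the total variation distance between $p_v$ and $p$. Replacing $p_v$ by $p$ changes the distortion by at most $t_v$. It changes each entropy by at most $h(t_v)+t_v\log|\cZ|=O(\sqrt{t_v})$. By the inequalities of Pinsker and Jensen, $\E\sqrt{t_V}\le\eps^{1/4}$. The average of the operating points under $p$ belongs to $\cS$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Among the $m$-extensions by public steps, choose one for which $\sum_{j=0}^kH_j$ is within $\eps$ of the infimum. By (M2), further public steps at positions greater than $m$ increase none of the terms. They decrease the sum by at most $\eps$, so they decrease each term by at most $\eps$. By (M1), the same lower bounds hold when some of the further steps are hidden. The chosen extension is therefore $m$-stable.

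For the second claim, consider all $m$-stable $m$-extensions of the given experiment. This set is nonempty, and $H_0$ is bounded on it. Choose a member for which $H_0$ is within $\eps$ of the supremum. Its own $m$-stable $m$-extensions belong to the same set, so it is $m$-saturated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In $\alpha^+$, make public every step that comes after the writing of $Z=(X_1,\dots,X_k)$. Then use Lemma~\ref{lem:sat} to append public steps, at positions greater than $m-1$, so that the resulting experiment $\alpha''$ is $(m-1)$-stable. These last steps are a thought experiment, and they may overwrite position $m$. Write
\[
C=C^\alpha,\qquad C'=C^{\alpha^+},\qquad C''=C^{\alpha''},\qquad Q=Q_{\alpha''}.
\]
The columns written after $\alpha$ are $Z$ and the new public columns in $Q$. They are independent of each other and of $(C,Q_\alpha)$. Moreover, $C_j'$ is a function of $(C_j,X_j,Q)$, and $C_j''$ is a function of $(C'_j,Q)$.

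Making the writing of $Z$ public as well gives another $(m-1)$-extension of $\alpha$. By the stability of $\alpha$,
\begin{align}
H(C''|Z,Q)&\ge H_0(\alpha)-\eps,\label{eq:s0}\\
H(C_j''|Z,Q)&\ge H_j(\alpha)-\eps\qquad(1\le j\le k).\label{eq:sj}
\end{align}
We apply Lemma~\ref{lem:round} with $U_j=C_j'$ and $V=(C'',Q)$.

\emph{The variable $V$ is nearly independent of $Z$.} The experiment $\alpha''$ is an $(m-1)$-stable $(m-1)$-extension of $\alpha$. By saturation, $H(C''|Q)=H_0(\alpha'')\le H_0(\alpha)+\eps$. Since $Z$ is independent of $Q$, inequality \eqref{eq:s0} gives
\[
I(Z;V)=H(C''|Q)-H(C''|Z,Q)\le2\eps .
\]

\emph{Each terminal can run backward.} The state $C_j''$ is a function of $(C_j,X_j,Q)$, and $H(C_j|X_j,Q)=H_j(\alpha)$. By \eqref{eq:sj},
\[
H(C_j|C_j'',X_j,Q)=H_j(\alpha)-H(C_j''|X_j,Q)\le H_j(\alpha)-H(C_j''|Z,Q)\le\eps .
\]
As $C_j'$ is also a function of $(C_j,X_j,Q)$, it follows that $H(U_j|X_j,V)\le\eps$.

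\emph{The rates are bounded by the increments.} The state $C_j''$ is a function of $(C_j',Q)$, and $Q$ contains $Q_{\alpha^+}$. Using \eqref{eq:sj} once more,
\[
H(U_j|V)\le H(C_j'|C_j'',Q)=H(C_j'|Q)-H(C_j''|Q)\le H_j(\alpha^+)-H_j(\alpha)+\eps .
\]

Finally, $\hat Z$ is a function of $(U_1,\dots,U_k,V)$, because $Q$ contains $W$. Lemma~\ref{lem:round}, with $2\eps$ in place of $\eps$, gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

Divide the positions into a bounded number of segments, in the proportions of a convex combination of operating points dominated by $(R_1,\dots,R_k,D)$. Each segment uses one scalar code. Positions left over by rounding are stored verbatim and estimated optimally. They will number at most a small constant fraction of $n$.

It then suffices to solve the following problem for one terminal and one segment. Store the labels $u_i=g_j(X_{ji})$ at a rate close to their entropy $H$, so that after any schedule a read returns $u_i$ except with probability at most $\eta/k$.

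The layout follows~\cite{mcw15,vct20}: typical blocks are stored in place, and the others in a small overflow table. What we add is an overflow rule under which errors do not accumulate over unboundedly many edits.

\subsubsection{Parameters}
Let $P$ be the law of a label. The \emph{cost} of a label $u$ is $-\log P(u)$. Let $u^*$ be a most likely label, so that its cost is the smallest and is at most $H$. Fix a small $\xi>0$, and set $\delta=\xi^2/30$.

Split the segment into \emph{blocks} of $b$ labels, and the blocks into \emph{groups} of $N$. A block is \emph{light} if its total cost is at most $b(H+\xi)$, and \emph{heavy} otherwise. There are at most $2^{b(H+\xi)}$ light words. A group is \emph{admissible} if at most $\delta N$ of its blocks are heavy.

By the law of large numbers, for all large $b$ a block of true labels is heavy with probability at most $\delta/2$. By the Chernoff bound, at any fixed time the true labels of a group are inadmissible with probability at most $e^{-\delta N/6}$.

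\subsubsection{Encoder}
Each group has $\lceil\xi N\rceil$ \emph{slots}, each able to hold one block verbatim. Each block has a header containing a flag, and either the index of a light word or a pointer to a slot. If pointers have at most $\xi b$ bits and $b,N$ are large, the rate is $H+O(\xi)$. We choose $\xi$ so that the total excess rate is below $\eps$.

\subsubsection{Updater}
We maintain two invariants: every stored group is admissible, and every stored label equals either the true label or $u^*$. Initially, a group is stored as it is if it is admissible, and otherwise all its labels are set to $u^*$.

On an edit, the terminal writes the new label if the stored group remains admissible. Otherwise it writes $u^*$. Writing $u^*$ does not increase the cost of the stored block, so both invariants are preserved.

By the second invariant, the word that the terminal attempts to store costs no more, block by block, than the true labels. An attempt therefore fails only if the true labels of the group are inadmissible at that step. The stored label at position $i$ is wrong only if the last attempt to write it failed, and the time of that attempt is fixed by the schedule. So the error probability is at most $e^{-\delta N/6}$ after every schedule, whatever its length.

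\subsubsection{Local operations}
For (a), let $b$ be a large constant and let the segment form one group, so that $N=\Theta(n)$. Give each block three candidate slots, chosen independently and uniformly among the $M=\lceil\xi N\rceil$ slots. The probability that some $s\le\delta N$ blocks have fewer than $s$ candidates in total is at most
\[
\sum_{1\le s\le\delta N}\binom Ns\binom Ms\Big(\frac sM\Big)^{3s}\le\sum_{s\ge1}\Big(\frac{e^2\delta}{\xi^2}\Big)^s<1 .
\]
Fix a choice for which this does not happen. By Hall's theorem, the heavy blocks of any admissible group can be assigned distinct candidate slots. A pointer takes two bits. A read probes one header and three slots, which is $O(1)$ fixed bits. An edit recovers the stored labels, applies the rule above, and re-encodes the group.

For (b), take $N=\Theta(\log(1/\eta))$ and $b=\Theta(\log N)$, with large enough constants. A pointer may now name any slot of the group. The free slots are kept in a linked list, and a counter records the number of heavy blocks. A read probes one header and at most one slot. An edit reads the block, releases its slot if it has one, tests admissibility using the counter, and stores the new block, taking a free slot if needed. Both operations cost $O(b+\log N)=O(\log\log(1/\eta))$ probes.

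In both cases, the distortion at a position exceeds that of its scalar code by at most $\eta$. If $D=0$, all the scalar codes used have zero distortion.\hfill\qedsymbol

\section{Proof of Theorem~\ref{thm:lin}}\label{sec:lin}

With one encoder, we can follow the posterior distribution of each symbol directly. We construct a schedule after which the final state nearly determines a quantized posterior for most symbols, while each symbol is nearly independent of the quantized posteriors that precede it. The chain rule then charges each one its full entropy.

We may assume $R\le\log|\cX|$. Otherwise $(R,D)\in\cS_Y$ already, since the scalar code that keeps $X$ has the least possible distortion. We use constants $\xi,\delta,\theta\in(0,1/2)$, chosen in this order, each sufficiently small in terms of $\eps$, the alphabet sizes, and the previous ones. Throughout, $n$ is large in terms of these constants.

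\subsection{Posteriors}
For a schedule $\alpha$, let $\pi_i(\alpha)$ be the conditional law of the current symbol $X_i$ given $(C^\alpha,W)$. Put
\[
q_i(\alpha)=\E\|\pi_i(\alpha)\|_2^2\in[0,1],
\]
and write $q_T$ for the average of $q_i$ over $i\in T$.

Suppose a continuation $\beta$ does not edit position $i$. Then $X_i-(C^\alpha,W)-(C^{\alpha\beta},W)$ is a Markov chain, so $\pi_i(\alpha\beta)=\E[\pi_i(\alpha)|C^{\alpha\beta},W]$. Consequently,
\begin{equation}\label{eq:mart}
\E\|\pi_i(\alpha)-\pi_i(\alpha\beta)\|_2^2=q_i(\alpha)-q_i(\alpha\beta).
\end{equation}

We quantize posteriors on a randomly shifted grid. Let $S$ be uniform on $[0,1)^{\cX}$ and independent of everything else. We regard $S$ as part of $W$, which changes no posterior. Define $[\pi]=\lfloor\pi/\xi+S\rfloor$ coordinatewise. This takes at most $M=(1/\xi+2)^{|\cX|}$ values. For two fixed distributions,
\begin{equation}\label{eq:grid}
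\Pr\big[[\pi]\ne[\pi']\big]\le\|\pi-\pi'\|_1/\xi .
\end{equation}

\begin{lemma}\label{lem:post}
If $\alpha$ has length at most $(\Lambda-1)n$, then $Z_i$ can be estimated from $([\pi_i(\alpha)],Y_i)$ with distortion at most $D+2|\cX|\xi$.
\end{lemma}
\begin{proof}
Continue $\alpha$ by editing every position other than $i$ once. The decoder's estimate of $Z_i$ is then a function of $(C^\alpha,W,Y_i)$ and of independent fresh columns. So some function of $(C^\alpha,W,Y_i)$ has distortion at most $D$.

For a rule $\phi:\cY\to\hat\cZ$, let
\[
r(\pi,\phi)=\sum_x\pi(x)\,\E\big[\rho((x,Y),\phi(Y))\,\big|\,X=x\big].
\]
Since $Y_i-X_i-(C^\alpha,W)$ is a Markov chain, we get $\E\min_\phi r(\pi_i(\alpha),\phi)\le D$. Replacing $\pi$ by $\xi[\pi]$ changes $r$ by at most $|\cX|\xi$. The rule that minimizes $r(\xi[\pi_i(\alpha)],\cdot)$ therefore has the stated distortion.
\end{proof}

\subsection{The schedule}
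Set $\gamma=\xi(\theta/2)^{2/\delta+1}$ and $N=\lceil1/\gamma\rceil$. Define lengths by
\[
\ell_N=0,\qquad \ell_{r-1}=\ell_r+n+(2/\delta)\ell_r ,
\]
and take $\Lambda\ge\ell_0/n+1$, noting that $\ell_0/n$ is a constant.

We build the schedule in rounds $r=1,2,\dots$, and maintain a set $F$ of \emph{frozen} positions that will not be edited again. Each $i\in F$ carries a \emph{label} $L_i$, which is a quantized posterior. Initially $F$ is empty, and we stop when $|F|>(1-\xi)n$.

Round $r$ begins by setting $B=[n]\setminus F$ and editing each position of $B$ once. It then proceeds as follows, where $\alpha$ always denotes the schedule built so far.
\begin{enumerate}
\item Put $L_i=[\pi_i(\alpha)]$ for $i\in B$. Choose an ordered set $T\subset B$ of size $\lfloor\theta|B|\rfloor$ such that
\begin{equation}\label{eq:T}
q_T(\alpha)\le q_B(\alpha)+\frac\delta2,\qquad \frac1{|T|}\sum_{i\in T}I(X_i;E_i)\le\delta .
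\end{equation}
Here $E_i$ consists of $W$, the labels of $F$, and the labels of the positions preceding $i$ in $T$.
\item Suppose some continuation $\beta$, of length at most $\ell_r$ and avoiding $F\cup T$, satisfies $q_T(\alpha\beta)<q_T(\alpha)-\delta$. Then append $\beta$, replace $B$ by $T$, and return to step~1.
\item Otherwise, add $T$ to $F$ with its current labels, and end the round.
\end{enumerate}

To see that step~1 is possible, choose the ordered set $T$ uniformly at random. By Chebyshev's inequality, the first condition in \eqref{eq:T} fails with probability at most $4/(\delta^2|T|)<1/2$.

For the second condition, note that the symbols $(X_i)_{i\in B}$ were written at the start of the round. They are independent of each other, of $W$, and of the labels of $F$. Fix the first $s-1$ elements of $T$. This determines the variable $E$ attached to the $s$th element, and
\[
\sum_{i\in B}I(X_i;E)\le I\big((X_i)_{i\in B};E\big)\le|T|\log M .
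\]
The $s$th element is uniform among at least $|B|/2$ positions, so its expected contribution is at most $2\theta\log M$. If $\theta\le\delta/(4\log M)$, Markov's inequality shows that the second condition fails with probability at most $1/2$. Hence a suitable $T$ exists.

Each return to step~1 lowers $q_B$ by more than $\delta/2$. There are thus at most $2/\delta$ returns in a round, and the round freezes at least $\gamma n$ positions. So there are at most $N$ rounds. Round $r$ has length at most $n+(2/\delta)\ell_r$. All rounds after round $r$ together have length at most $\ell_r$, and the whole schedule has length at most $\ell_0$.

\subsection{The rate}
Let $\omega$ be the complete schedule. Consider a set $T$ frozen in round $r$. The part of $\omega$ after that round avoids all positions frozen so far and has length at most $\ell_r$. Since step~2 did not apply, it lowers $q_T$ by at most $\delta$. By \eqref{eq:mart}, \eqref{eq:grid} and the Cauchy-Schwarz inequality,
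\[
\frac1{|F|}\sum_{i\in F}\Pr\big[L_i\ne[\pi_i(\omega)]\big]\le\frac{\sqrt{|\cX|\delta}}{\xi}.
\]
Each $[\pi_i(\omega)]$ is a function of $(C^\omega,W)$. For small enough $\delta$, Fano's inequality gives $\sum_{i\in F}H(L_i|C^\omega,W)\le\xi n$. By the chain rule,
\begin{equation}\label{eq:rate}
\sum_{i\in F}H(L_i|E_i)=H\big((L_i)_{i\in F}\,\big|\,W\big)\le nR+\xi n .
\end{equation}

Fix $i\in F$. The pair $(L_i,E_i)$ is a function of $W$ and of the $X$-components of the columns written so far. Hence $Y_i-X_i-(L_i,E_i)$ is a Markov chain. By the functional representation lemma~\cite[Appendix~B]{egk}, we may write $L_i$ as a function of $(X_i,E_i,S_i)$, with $S_i$ independent of $(Z_i,E_i)$.

Apply Lemma~\ref{lem:round} with $U_1=L_i$, $U_2=Y_i$, $V=(E_i,S_i)$, and the estimate from Lemma~\ref{lem:post}. Here $I(Z_i;V)=I(X_i;E_i)$ and $H(U_1|V)\le H(L_i|E_i)$. We obtain
\[
\big(H(L_i|E_i),\ D+2|\cX|\xi\big)+c\,I(X_i;E_i)^{1/4}\,\one\in\cS_Y .
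\]
Averaging over $i\in F$, and using \eqref{eq:T}, \eqref{eq:rate} and the concavity of $t\mapsto t^{1/4}$, gives
\[
\Big(\frac{R+\xi}{1-\xi},\ D+2|\cX|\xi\Big)+c\,\delta^{1/4}\one\in\cS_Y .
\]
For small enough $\xi$ and $\delta$, this point is dominated by $(R+\eps,D+\eps)$.\hfill\qedsymbol

\section{Concluding Remarks}\label{sec:end}

For reading alone, the Slepian-Wolf region can be approached with any growing number of probes. For editing, no number of probes is enough: the region collapses to that of scalar codes, for every source and every distortion measure. Local reads and local edits then cost no further rate. Since a substitution is a deletion followed by an insertion, Theorem~\ref{thm:conv} also applies to any scheme that supports those two operations.

The main remaining question is the number of edits. Theorem~\ref{thm:lin} shows that $O(n)$ edits suffice for one encoder. For two or more encoders, any of which may archive old data, we do not know whether polynomially many edits force the scalar region. In the analogous question for turnstile streams, the length of the stream does matter~\cite{kp20}.

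Our converses also use schedules in which some positions are edited far more often than others. The rate region under uniformly random edit positions may be larger, and we have not determined it.

\end{document}
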